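\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\im}{Im}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ssc}{\sigma_{\mathrm{sc}}}
\newcommand{\HS}{\mathrm{HS}}
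\renewcommand{\epsilon}{\varepsilon}

\title[Spectra of random graphs with arbitrary degrees]{Empirical spectral distributions\\ of random graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniformly chosen simple graph with prescribed degrees, whose average is $\omega\ge2$. With no further assumption, we show that the empirical spectral distribution (ESD) of its normalized adjacency matrix is within Wasserstein distance $O(\omega^{-1/2}\log\omega)$ of an explicit deterministic law. As a function of $\omega$, this rate is optimal. We deduce a necessary and sufficient condition for convergence to the law $\nu\boxtimes\ssc$ found by Dembo, Lubetzky and Zhang, remove their moment assumptions for multigraphs, and identify the limit for dense simple graphs.

The proof combines a sub-Gaussian bound, in Wasserstein distance, for the ESD of the $\beta$-model with a lower bound on the number of graphs with any given degrees. The latter confirms a conjecture of Mehrdad.
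\end{abstract}

\maketitle

\section{Introduction}

Let $D_1,\ldots,D_n$ be nonnegative integers with an even sum, and write
\[
M:=\sum_{i=1}^n D_i\,,\qquad \omega:=M/n\,,\qquad \hat D_i:=D_i/\omega\,.
\]
Denote by $\sfG_n$ the multigraph with these degrees given by the configuration model and, if the degrees are graphical, by $\sG_n$ a uniformly chosen simple graph with these degrees. The ESD of a symmetric matrix $A$ with eigenvalues $\lambda_1,\ldots,\lambda_n$ is $\cL^A=\frac1n\sum_i\delta_{\lambda_i}$. We are interested in the ESD of $\hat A:=\omega^{-1/2}A$ when $A$ is the adjacency matrix of one of these two graphs.

For regular graphs with $1\ll\omega\ll n$ the limit is the standard semicircle law $\ssc$, as shown by Tran, Vu and Wang~\cite{TVW}. Much finer results are now known in the regular case (see, e.g.,~\cite{BKY,HHW}), and we add nothing to those. For irregular degrees, Dembo, Lubetzky and Zhang~\cite[Theorem~1.1]{DLZ} considered sequences such that
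\begin{equation}\label{eq:weak}
\omega\to\infty\qquad\text{and}\qquad \frac1n\sum_{i=1}^n\delta_{\hat D_i}\Rightarrow\nu\qquad\text{as }n\to\infty\,.
\end{equation}
They proved that both ESDs converge to the free multiplicative convolution $\nu\boxtimes\ssc$, provided that $\omega=o(n)$ and
\begin{equation}\label{eq:DLZ}
\text{the laws in \eqref{eq:weak} are uniformly integrable}\,,\qquad \frac1n\sum_{i=1}^n\hat D_i^2=o(\sqrt{n/\omega})\,.
\end{equation}
Their argument reaches $\sG_n$ by coupling it to $\sfG_n$, which cannot succeed when $\omega\asymp n$; see~\cite[Remark~1.6]{DLZ}.

In the dense regime, the closest result we know is that of Lyu and Mukherjee~\cite{LM}. They find the limiting singular value distribution of non-symmetric matrices with given row and column sums, assuming \emph{tameness}: in the $0$--$1$ case, the maximum-entropy probabilities must stay away from $0$ and $1$. Graphs with independent edges are treated in~\cite{AC,CHHS,Zhu}. Mehrdad~\cite{Meh1,Meh2} recently obtained limits of $\sG_n$ in the cut metric without tameness, but that metric does not control the ESD.

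Here we determine the ESD of $\sG_n$, with an error bound, for every graphical degree sequence.

\subsection{The ESD for an arbitrary degree sequence}

Let $P=(p_{ij})$ be symmetric, with zero diagonal and entries in $[0,1]$. Write $\pi_P$ for the law of the graph whose edges appear independently with probabilities $p_{ij}$. Its entropy is $H(P)=\sum_{i<j}h(p_{ij})$, where $h(p)=-p\log p-(1-p)\log(1-p)$. Let $S=(s_{ij})$ with $s_{ij}=p_{ij}(1-p_{ij})$. By~\cite[Theorem~2.1]{AEK}, for each $z\in\CC_+$ the system
\begin{equation}\label{eq:QVE}
-\frac1{m_i(z)}=z+\sum_{j=1}^n s_{ij}m_j(z)\,,\qquad i\in[n]\,,
\end{equation}
has a unique solution in $\CC_+^n$. Moreover, $\frac1n\sum_i m_i(z)=\int(t-z)^{-1}d\mu_P(t)$ for a symmetric probability measure $\mu_P$ supported on $\{t:t^2\le4\max_i\sum_js_{ij}\}$. Let $\hat\mu_P$ be its image under $t\mapsto t/\sqrt\omega$.

The \emph{maximum-entropy matrix} of a graphical sequence is the unique $P$ that maximizes $H$ subject to $\sum_jp_{ij}=D_i$ for all $i$ (cf.~\cite{BH,CDS}). Throughout, $W_1$ is the $L^1$-Wasserstein distance, and $c,C,C'$ are positive absolute constants that may change from line to line.

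\begin{theorem}\label{thm:main}
Let $D_1,\ldots,D_n$ be any graphical sequence with $\omega\ge2$, let $P$ be its maximum-entropy matrix, and let $A$ be the adjacency matrix of $\sG_n$.
\begin{enumerate}[(a)]
\item For every $r\ge C\sqrt{\log\omega}$,
\[
\PP\big(W_1(\cL^{A-P},\mu_P)>r\big)\le e^{-cnr^2}\,.
\]
\item With probability at least $1-\omega^{-n}$,
\begin{equation}\label{eq:rate}
W_1(\cL^{\hat A},\hat\mu_P)\le C\,\frac{\sqrt{\log\omega}+(\omega/n)^{1/4}\log n}{\sqrt\omega}\le C'\,\frac{\log\omega}{\sqrt\omega}\,.
\end{equation}
\item For every large integer $\omega$ there is a graphical sequence of average $\omega$ for which $W_1(\cL^{\hat A},\hat\mu_P)\ge c\,\omega^{-1/2}\log\omega$ with probability one. The same lower bound holds in the bounded-Lipschitz metric.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) uses a dense sequence, but the order $\omega^{-1/2}$ cannot be improved at any density. Take $k\le n/2$ vertices of degree $n-1$ and an even number $n-k$ of vertices of degree $k+1$, so that $\omega\asymp k$. All but two eigenvalues of $A$ then equal $\pm1$, while at least half of the mass of $\mu_P$ is a semicircle law of variance $1-o(1)$. We do not know whether the term $\sqrt{\log\omega}$ in the first bound of~\eqref{eq:rate} can be replaced by a constant.
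\end{remark}

As in~\cite{TVW,LM}, we view $\sG_n$ as a graph with independent edges conditioned on its degrees, and show that a deviation of the ESD is less likely than the conditioning event. The next two propositions supply the two estimates. For $x\in[0,\infty)^n$, let $P^x$ be the matrix of the \emph{$\beta$-model},
\[
p^x_{ij}=\frac{x_ix_j}{1+x_ix_j}\quad(i\ne j)\,,\qquad p^x_{ii}=0\,,
\]
and let $\cB_n$ be the closure of $\{P^x:x\in(0,\infty)^n\}$.

\begin{proposition}\label{prop:conc}
For every $P\in\cB_n$ and $r\ge C$,
\[
\pi_P\big(W_1(\cL^{A-P},\mu_P)>r\big)\le e^{-cnr^2}\,.
\]
\end{proposition}

Guionnet and Zeitouni~\cite{GZ} proved such a tail bound, around the mean, for a single \emph{convex} Lipschitz test function. Passing from convex to general Lipschitz functions by approximation would cost a power of $\omega$ in~\eqref{eq:rate}. We use instead a resolvent inequality that holds for an arbitrary random graph (Lemma~\ref{lem:apriori}). It also controls the mean, with no stability assumption on~\eqref{eq:QVE}.

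\begin{proposition}\label{prop:count}
For a graphical sequence $D_1,\ldots,D_n$, let $N$ be the number of simple graphs with these degrees. Let $\vec N$ be the number of $0$--$1$ matrices with zero diagonal whose $i$-th row and $i$-th column both sum to $D_i$ for all $i$.
\begin{enumerate}[(a)]
\item We have $N^2\ge\vec N\,\prod_{i=1}^n[10(D_i+1)^2]^{-1}$.
\item The maximum-entropy matrix $P$ lies in $\cB_n$. Under $\pi_P$, all graphs with these degrees are equally likely, and their total probability is at least $[3(\omega+1)]^{-2n}$.
\end{enumerate}
\end{proposition}

Part (a) gives $N\ge\vec N^{1/2}e^{-Cn\log(2+\omega)}$. This is~\cite[Conjecture~1.1]{Meh1}, which is proved there with an extra factor $\log n$ in the exponent. Proposition~\ref{prop:conc} and Theorem~\ref{thm:main} are established in~\S\ref{sec:esd}, and Proposition~\ref{prop:count} in~\S\ref{sec:count}.

\subsection{The limiting laws}

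The next theorem, proved in~\S\ref{sec:limits}, shows exactly when the conclusion of~\cite{DLZ} holds for simple graphs. Convergence of ESDs is meant weakly, in probability, and $\delta_0\boxtimes\ssc:=\delta_0$.

\begin{theorem}\label{thm:limits}
Assume~\eqref{eq:weak}, and in parts (b) and (c) that the degrees are graphical.
\begin{enumerate}[(a)]
\item If $\omega=o(n)$, then $\cL^{\hat A_{\sfG_n}}$ converges to $\nu\boxtimes\ssc$.
\item Let $\nu\ne\delta_0$. Then $\cL^{\hat A_{\sG_n}}$ converges to $\nu\boxtimes\ssc$ if and only if
\begin{equation}\label{eq:L}
\sum_{i=1}^nD_i\one_{\{D_i>\epsilon\sqrt M\}}=o(M)\qquad\text{for every }\epsilon>0\,.
\end{equation}
\item If $\omega/n\to\theta>0$, then $\cL^{\hat A_{\sG_n}}$ converges to a symmetric law that depends only on $(\theta,\nu)$, whose moments are given by~\eqref{eq:dense}.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\omega=o(n)$, each of the two conditions in~\eqref{eq:DLZ} implies~\eqref{eq:L} by itself. The first does so because $\sqrt M/\omega\to\infty$, and the second by Markov's inequality. The proof also shows that when $\omega=o(n)$, every subsequential limit for $\sG_n$ has the form $\tilde\nu\boxtimes\ssc$, whether or not~\eqref{eq:L} holds.
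\end{remark}

\section{Approximation of the ESD}\label{sec:esd}

Write $\|\cdot\|_*$ for the trace norm. By Lidskii's theorem,
\begin{equation}\label{eq:lidskii}
W_1(\cL^A,\cL^B)\le n^{-1}\|A-B\|_*\le n^{-1/2}\|A-B\|_{\HS}\,.
\end{equation}
Expanding~\eqref{eq:QVE} in powers of $1/z$ gives
\begin{equation}\label{eq:trees}
\int t^{2k}d\mu_P=\frac1n\sum_T\ \sum_{\varphi:V(T)\to[n]}\ \prod_{uv\in E(T)}s_{\varphi(u)\varphi(v)}\,,
\end{equation}
where $T$ ranges over rooted plane trees with $k$ edges. In particular, for fixed $n$ the map $P\mapsto\mu_P$ is continuous in $W_1$.

We begin with some facts on resolvents. Let $Y$ be real symmetric, let $Z$ be diagonal with $\im Z_{ii}\ge\eta>0$, and put $G=(Y-Z)^{-1}$. Then $G$ is symmetric, and the identity $G-G^*=G(Z-Z^*)G^*$ gives
\begin{equation}\label{eq:ward}
\|G\|\le1/\eta\,,\qquad \eta\sum_{j=1}^n|G_{ij}|^2\le\im G_{ii}\,.
\end{equation}
For $i\ne j$, let $\partial_{ij}$ be the derivative in the variable $Y_{ij}=Y_{ji}$. Then
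\begin{equation}\label{eq:der}
\begin{gathered}
\partial_{ij}G_{ii}=-2G_{ii}G_{ij}\,,\qquad \partial_{ij}G_{ij}=-G_{ii}G_{jj}-G_{ij}^2\,,\\
\partial_{ij}^2G_{ij}=6G_{ij}G_{ii}G_{jj}+2G_{ij}^3\,.
\end{gathered}
\end{equation}
All our error terms will be bounded by
\[
R_{ij}:=|G_{ii}G_{jj}|^2+|G_{ij}|^2\,.
\]
For $\eta\ge16$, \eqref{eq:ward} and~\eqref{eq:der} give
\begin{equation}\label{eq:R}
|\partial_{ij}^2G_{ij}|\le4R_{ij}\,,\quad
\big|\partial_{ij}|G_{ii}G_{jj}|^2\big|\le\tfrac12|G_{ii}G_{jj}|^2\,,\quad
|\partial_{ij}R_{ij}|\le\tfrac32R_{ij}\,.
\end{equation}
Thus, moving $Y_{ij}$ by at most $1$ changes $|G_{ii}G_{jj}|^2$ by a factor of at most $2$, and $R_{ij}$ by a factor of at most $5$.

For a function $F$ of an adjacency matrix $A=(a_{ij})$, let $\nabla_{ij}F=F|_{a_{ij}=1}-F|_{a_{ij}=0}$.

\begin{lemma}\label{lem:apriori}
Let $A$ be the adjacency matrix of any random simple graph on $[n]$. Let $q_{ij}$ be the conditional probability of the edge $ij$ given the status of all other pairs, and set
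\[
v_{ij}=q_{ij}(1-q_{ij})\,,\qquad\Delta_i=\Big(\sum_{j\ne i}(q_{ij}-p_{ij})^2\Big)^{1/2}\,.
\]
Suppose that $Y=\kappa(A-P)$ with $0<\kappa\le1$, that $P$ and $Z$ are deterministic, and that $\eta\ge16$. Then for every $i$,
\[
\kappa^2\,\EE\sum_{j\ne i}v_{ij}R_{ij}\le\frac4\eta\,\EE\big[(2+\Delta_i/\eta)\im G_{ii}\big]\,.
\]
\end{lemma}

\begin{proof}
Let $\phi_j=-\im(\overline{G_{ii}}G_{ij})$. Multiply the identity $\sum_jY_{ij}G_{ji}=1+Z_{ii}G_{ii}$ by $\overline{G_{ii}}$ and take imaginary parts, to get
\begin{equation}\label{eq:phi}
\sum_{j\ne i}Y_{ij}\phi_j=\im G_{ii}-|G_{ii}|^2\im Z_{ii}\le\im G_{ii}\,.
\end{equation}
By~\eqref{eq:der} and~\eqref{eq:ward},
\[
\partial_{ij}\phi_j\ge|G_{ii}|^2\im G_{jj}-3|G_{ii}||G_{ij}|^2\ge\eta|G_{ii}G_{jj}|^2-\frac3\eta R_{ij}\,.
\]
Integrate this between the two possible values of $Y_{ij}$ and use~\eqref{eq:R}. With the right-hand sides evaluated at the actual matrix $A$, we obtain
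\[
\kappa^{-1}\nabla_{ij}\phi_j\ge\frac\eta2|G_{ii}G_{jj}|^2-\frac{15}\eta R_{ij}\ge\frac\eta4R_{ij}-\eta|G_{ij}|^2\,.
\]
Now write $Y_{ij}=\kappa(a_{ij}-q_{ij})+\kappa(q_{ij}-p_{ij})$ in~\eqref{eq:phi}. Since $\EE[(a_{ij}-q_{ij})\phi_j]=\EE[v_{ij}\nabla_{ij}\phi_j]$, we find that
\[
\frac{\eta\kappa^2}4\,\EE\sum_{j\ne i}v_{ij}R_{ij}\le\EE\Big[\im G_{ii}+\eta\sum_j|G_{ij}|^2+\Delta_i\Big(\sum_j\phi_j^2\Big)^{1/2}\Big]\,.
\]
By~\eqref{eq:ward}, the middle term is at most $\im G_{ii}$, and $\sum_j\phi_j^2\le|G_{ii}|^2\sum_j|G_{ij}|^2\le(\im G_{ii}/\eta)^2$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:conc}}}]
Both $\pi_P$ and $\mu_P$ are continuous in $P$, so we may assume that $P=P^x$ with $x_i=e^{\beta_i}$ and $\beta_i\in\RR$. Then
\[
s_{ij}=\psi(\beta_i+\beta_j)\quad(i\ne j)\,,\qquad\text{where}\quad\psi(u)=e^u/(1+e^u)^2\,.
\]
Put $X=A-P$. Let $\gamma_\eta(y)=\eta/[\pi(y^2+\eta^2)]$ be the Cauchy density, and set
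\[
\chi_\eta(y):=2\gamma_\eta(y)-\gamma_{2\eta}(y)=\frac{6\eta^3}{\pi(y^2+\eta^2)(y^2+4\eta^2)}\,.
\]
This is a probability density with $\int|y|\chi_\eta(y)dy=\frac{2\log4}\pi\eta\le\eta$. In Step~I we compare $\EE\cL^X$ with $\mu_P$. Step~II gives concentration for one test function smoothed by $\chi_\eta$, and Step~III takes a union bound.

\medskip\noindent\textbf{Step I.} We claim that
\begin{equation}\label{eq:mean}
W_1(\EE\cL^X,\mu_P)\le C\,.
\end{equation}
We interpolate between $X$ and its free model, an idea taken from~\cite{BBH,BvH}, and follow the log-determinant along the way. For $t\in[0,1]$ and $z\in\CC_+$, define $g=g(t,z)\in\CC_+^n$ by
\begin{equation}\label{eq:interp}
g_i=\EE G_{ii}\,,\qquad G=(\sqrt tX-Z)^{-1}\,,\qquad Z=\diag\big(z+(1-t)(Sg)_i\big)\,.
\end{equation}
To see that $g$ is well defined, argue as in~\cite{HRS}. For any $L>1/\im z$, \eqref{eq:ward} shows that the holomorphic map $g\mapsto(\EE G_{ii})_i$ sends $\{g\in\CC_+^n:\max_i|g_i|<L\}$ into a compact subset of this domain. By the Earle--Hamilton theorem, the map is a strict contraction in the Carath\'eodory metric. It thus has a unique fixed point, where its derivative has spectral radius less than one. By the implicit function theorem, $g$ is holomorphic in $z$, continuous in $t\in[0,1]$ and smooth in $t\in(0,1)$.

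As $\eta\to\infty$ we have $\ii\eta\,g_i(t,\ii\eta)\to-1$, so each $g_i(t,\cdot)$ is the Stieltjes transform of a probability measure. Hence $J:=\sum_i\im g_i$ satisfies
\begin{equation}\label{eq:J}
\int J(t,y+\ii\eta)\,dy=\pi n\,.
\end{equation}
The spectrum of $\sqrt tX-Z$ lies in the lower half-plane. Using the principal logarithm, set
\[
\Phi(t,z)=\EE\tr\log(\sqrt tX-Z)+\frac{1-t}2\sum_{i,j}s_{ij}g_ig_j\,.
\]
By~\eqref{eq:interp}, the partial derivatives of this expression in $g$ vanish. Therefore
\begin{equation}\label{eq:Phi}
\partial_z\Phi=-\sum_ig_i\,,\qquad
2\,\partial_t\Phi=\sum_{i\ne j}\Big(t^{-1/2}\,\EE[X_{ij}G_{ij}]+s_{ij}g_ig_j\Big)\,.
\end{equation}

Let $\eta=\im z\ge16$. By~\eqref{eq:ward}, and by Lemma~\ref{lem:apriori} with $q_{ij}=p_{ij}$ and $\kappa=\sqrt t$,
\begin{equation}\label{eq:two}
\EE\|G\|_{\HS}^2\le J\,,\qquad t\sum_{i\ne j}s_{ij}\EE R_{ij}\le J\,.
\end{equation}
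By~\eqref{eq:der} and~\eqref{eq:R},
\[
\EE[X_{ij}G_{ij}]=s_{ij}\EE[\nabla_{ij}G_{ij}]=\sqrt t\,s_{ij}\,\EE\big[-G_{ii}G_{jj}-G_{ij}^2+O(\sqrt t\,R_{ij})\big]\,.
\]
Substitute this in~\eqref{eq:Phi}, and use~\eqref{eq:two} both to bound the errors and to add the terms $i=j$. This gives
\begin{equation}\label{eq:cov}
2\,\partial_t\Phi=-\sum_{i,j}\psi(\beta_i+\beta_j)\,\EE[(G_{ii}-g_i)(G_{jj}-g_j)]+O(t^{-1/2}J)\,.
\end{equation}
Since $\psi$ is a Schwartz function, $\psi(u)=\int\hat\psi(\tau)e^{\ii\tau u}d\tau$ with $\hat\psi\in L^1$. The sum in~\eqref{eq:cov} therefore equals
\[
\int\hat\psi(\tau)\,\EE[(\xi_\tau-\EE\xi_\tau)^2]\,d\tau\,,\qquad\xi_\tau:=\tr(U_\tau G)\,,\quad U_\tau:=\diag(e^{\ii\tau\beta_i})\,.
\]
Put $V=GU_\tau G$, so that $\partial_{ij}\xi_\tau=-2V_{ij}$. By~\eqref{eq:ward} we have $|V_{ii}|\le|G_{ii}|/\eta$ and $|V_{ij}|\le\eta^{-2}$, whence
\[
|\partial_{ij}V_{ij}|=|G_{ii}V_{jj}+V_{ii}G_{jj}+2G_{ij}V_{ij}|\le R_{ij}^{1/2}\,.
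\]
Thus $|\nabla_{ij}\xi_\tau|^2\le Ct(|V_{ij}|^2+R_{ij})$. As $\|V\|_{\HS}\le\|G\|_{\HS}$, the Efron--Stein inequality and~\eqref{eq:two} yield
\[
\EE|\xi_\tau-\EE\xi_\tau|^2\le\sum_{i<j}s_{ij}\EE|\nabla_{ij}\xi_\tau|^2\le CJ\,.
\]
We conclude that $|\partial_t\Phi|\le Ct^{-1/2}J$, and then by~\eqref{eq:J} that
\begin{equation}\label{eq:L1}
\int|\Phi(1,y+\ii\eta)-\Phi(0,y+\ii\eta)|\,dy\le Cn\qquad(\eta\ge16)\,.
\end{equation}

Let $\zeta=\EE\cL^X-\mu_P$, a compactly supported signed measure of total mass zero. At $t=0$, equation~\eqref{eq:interp} reduces to~\eqref{eq:QVE}. So by the first identity in~\eqref{eq:Phi},
\[
\Phi(1,z)-\Phi(0,z)=n\int\log(u-z)\,d\zeta(u)+\text{const}\,.
\]
The integral tends to zero along horizontal lines, so~\eqref{eq:L1} forces the constant to vanish. At $z=y+\ii\eta$, the imaginary part of the integral is $-\pi(\zeta*\gamma_\eta)((-\infty,y])$. Applying~\eqref{eq:L1} with $\eta=16$ and $\eta=32$, we see that the distribution function of $\zeta*\chi_{16}$ has $L^1$-norm at most $C$. In other words, $W_1(\EE\cL^X*\chi_{16},\mu_P*\chi_{16})\le C$. Convolution with $\chi_{16}$ moves a law by at most $16$ in $W_1$, so~\eqref{eq:mean} follows.

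\medskip\noindent\textbf{Step II.} Let $f$ be $1$-Lipschitz and $\eta\ge16$, and put $f_\eta=f*\chi_\eta$ and $F=\tr f_\eta(X)$. We claim that
\begin{equation}\label{eq:mgf}
\Lambda(\lambda):=\log\EE e^{\lambda(F-\EE F)}\le Cn\lambda^2\qquad\text{for }0<\lambda\le\eta\,.
\end{equation}
In this step $G(z)=(X-z)^{-1}$. We have
\[
\partial_{ij}F=2f_\eta'(X)_{ij}=\frac2\pi\int f'(y)\im\big[2G_{ij}(y+\ii\eta)-G_{ij}(y+2\ii\eta)\big]dy\,.
\]
Set $I_{ij}=\int[R_{ij}(y+\ii\eta)+R_{ij}(y+2\ii\eta)]dy$. Since $|f_\eta'|\le1$ and $\int\im G_{ii}(y+\ii\eta)dy=\pi$, it follows from~\eqref{eq:ward}--\eqref{eq:R} that
\begin{equation}\label{eq:Fder}
\sum_{i<j}(\partial_{ij}F)^2\le2n\,,\qquad|\partial_{ij}^2F|\le\frac{10}\eta\,,\qquad|\partial_{ij}^3F|\le CI_{ij}\,,\qquad I_{ij}\le1\,.
\end{equation}
These bounds hold at every real symmetric $X$.

We use the entropy method (see~\cite[Chapters~4 and~6]{BLM}). Let $\EE_\lambda$ denote expectation under the law proportional to $e^{\lambda F}\pi_P$, and define $q_{ij},v_{ij},\Delta_i$ as in Lemma~\ref{lem:apriori} for this law. Write $\kl(q\|p)$ for the relative entropy of Bernoulli laws. Tensorization of entropy gives
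\begin{equation}\label{eq:tensor}
\lambda\Lambda'(\lambda)-\Lambda(\lambda)\le\cE:=\EE_\lambda\sum_{i<j}\kl(q_{ij}\|p_{ij})\,.
\end{equation}
The log-odds of $q_{ij}$ are $\beta_i+\beta_j+\vartheta$, where $\vartheta=\lambda\nabla_{ij}F$. As $\psi\le\frac14$ and $|(\log\psi)'|\le1$,
\begin{equation}\label{eq:kl}
\kl(q_{ij}\|p_{ij})=\int_0^\vartheta u\,\psi(\beta_i+\beta_j+u)\,du\le\frac{\vartheta^2}2\min\Big\{\frac14,\ e^{|\vartheta|}v_{ij}\Big\}\,.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item If $|\nabla_{ij}F|\ge20/\eta$, then $|\nabla_{ij}F|\le2|\partial_{ij}F|$ by~\eqref{eq:Fder}. So~\eqref{eq:kl} is at most $\lambda^2(\partial_{ij}F)^2$.
\item Otherwise $|\vartheta|\le20$, and~\eqref{eq:kl} is at most $C\lambda^2v_{ij}(\nabla_{ij}F)^2$. Let $d_0,d_1$ be the values of $\partial_{ij}F$ at $a_{ij}=0,1$. The trapezoid rule, with~\eqref{eq:R} and~\eqref{eq:Fder}, gives $|\nabla_{ij}F|\le\frac12(|d_0|+|d_1|)+CI_{ij}$. Hence
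\[
v_{ij}(\nabla_{ij}F)^2\le(1-q_{ij})d_0^2+q_{ij}d_1^2+Cv_{ij}I_{ij}\,,
\]
and the sum of the first two terms has expectation $\EE_\lambda(\partial_{ij}F)^2$.
\end{itemize}
Summing over pairs, we obtain
\[
\cE\le C\lambda^2\Big(n+\EE_\lambda\sum_{i<j}v_{ij}I_{ij}\Big)\,.
\]
Apply Lemma~\ref{lem:apriori} to the tilted law with $\kappa=1$, and integrate over $y$. By Pinsker's inequality $\EE_\lambda\sum_i\Delta_i^2\le\cE$, so
\[
\EE_\lambda\sum_{i<j}v_{ij}I_{ij}\le\frac C\eta\,\EE_\lambda\sum_i(1+\Delta_i)\le\frac C\eta\big(n+\sqrt{n\cE}\big)\,.
\]
Since $\lambda\le\eta$, this gives $\cE\le C\lambda^2n+C\lambda\sqrt{n\cE}$, and hence $\cE\le C\lambda^2n$. Now~\eqref{eq:tensor} reads $(\Lambda(\lambda)/\lambda)'\le Cn$. Integrating from $0$ proves~\eqref{eq:mgf}.

\medskip\noindent\textbf{Step III.} The spectrum of $X$ lies in $[-n,n]$. Consider the $4^n$ continuous functions that vanish at $0$, have slope $\pm1$ between consecutive integers of $[-n,n]$, and are constant on each side of this interval. Every $1$-Lipschitz function vanishing at $0$ is within $2$ of one of them on $[-n,n]$. Maximizing over this family,
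\[
W_1(\cL^X,\EE\cL^X)\le4+2\eta+\frac1n\max_f(F-\EE F)\,.
\]
By~\eqref{eq:mgf} with $\lambda=\eta$ and Markov's inequality, the right-hand side is at most $C\eta$ outside an event of probability $4^ne^{-n\eta^2}\le e^{-n\eta^2/2}$. Combining this with~\eqref{eq:mean}, and taking $\eta$ to be a small constant multiple of $r$, completes the proof.
\end{proof}

The next lemma will let us remove the centering.

\begin{lemma}\label{lem:trace}
If $P\in\cB_n$ has entries summing to $L$, then
\[
\frac1n\|P\|_*\le1+2\Big(\frac{L+n}{n^2}\Big)^{1/4}\log_2(2n)\,.
\]
\end{lemma}

\begin{proof}
First let $B$ be a matrix with $k\le n$ rows and at most $n$ columns, each column being the indicator of an initial segment of $[k]$. Put $\ell=\log_2(2n)$. Each such segment is a disjoint union of at most $\ell$ dyadic intervals, and each point lies in at most $\ell$ dyadic intervals contained in $[k]$. Thus $B=B_1B_2$ for $0$--$1$ matrices $B_1,B_2$, with at most $\ell$ ones in each row of $B_1$ and in each column of $B_2$. Consequently
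\[
\|B\|_*\le\|B_1\|_{\HS}\|B_2\|_{\HS}\le\ell\sqrt{kn}\,.
\]

We may assume that $P=P^x$ with $x_1\ge\cdots\ge x_n$. Let $\bar P$ have entries $\bar p_{ij}=x_ix_j/(1+x_ix_j)$ for all $i,j$, including $i=j$. Then $\|P-\bar P\|_*\le n$ and $\bar P=\int_0^1T^udu$, where $T^u_{ij}=\one_{\{\bar p_{ij}>u\}}$. Suppose $T^u$ has $L_u$ ones, $k$ of them on the diagonal. By monotonicity, $k^2\le L_u$ and $T^u_{ij}=0$ for $i,j>k$. So $T^u$ splits into a block of the above type and the transpose of another, giving $\|T^u\|_*\le2\ell\sqrt n\,L_u^{1/4}$. Since $\int_0^1L_udu\le L+n$, Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
By Proposition~\ref{prop:count}(b) and $\omega\ge2$, the law of $\sG_n$ is at most $\omega^{8n}\pi_P$. Part (a) therefore follows from Proposition~\ref{prop:conc}.

The first inequality in~\eqref{eq:rate} follows from (a), \eqref{eq:lidskii} and Lemma~\ref{lem:trace}. The second holds because $(\omega/n)^{1/4}\log(n/\omega)$ is bounded.

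For (c), take $n=2\omega$ and $T_{ij}=\one_{\{i+j\le n+1\}}$. Let $A$ be $T$ with its diagonal set to zero; this is a graph of average degree $\omega$. The linear function $\sum_{i<j}(n+\frac32-i-j)p_{ij}$ depends only on the row sums of $P$, and $A$ is its unique maximizer over $p_{ij}\in[0,1]$. Thus no other matrix $P$ has the row sums of $A$. It follows that $\sG_n$ is deterministic, $P=A$ and $\mu_P=\delta_0$.

Up to the order of its columns, $T$ is the triangular matrix of ones, whose singular values are
\[
\Big[2\sin\frac{(2k-1)\pi}{4n+2}\Big]^{-1}\ge\frac n{\pi k}\,,\qquad k\in[n]\,.
\]
Since $\|A-T\|\le1$, for large $\omega$ we get
\[
\int(|t|\wedge1)\,d\cL^{\hat A}\ge\frac1{n\sqrt\omega}\sum_{\sqrt n\le k\le n}\Big(\frac n{\pi k}-1\Big)\ge c\,\frac{\log\omega}{\sqrt\omega}\,.\qedhere
\]
\end{proof}

\section{Counting simple graphs and digraphs: Proof of Proposition~\ref{prop:count}}\label{sec:count}

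The comparison of digraphs with pairs of graphs through alternating colorings, and the switch in Step~I, appear in Mehrdad's paper~\cite{Meh1}. Two changes remove the factor $\log n$ lost there: we record the switches by vertex labels, and we use the BEST theorem to make all trails even.

Let $\cQ$ be the set of symmetric $\{0,1,2\}$-valued matrices with zero diagonal and row sums $2D_i$. For $Q\in\cQ$, let $\Gamma_Q$ be the graph formed by the entries equal to $1$, and let $|\Gamma_Q|$ be its number of edges. All degrees of $\Gamma_Q$ are even. So is $|\Gamma_Q|$, because $\sum_{i<j}Q_{ij}=M$ is even. A matrix $B$ counted by $\vec N$ is determined by $Q=B+B^{\mathsf T}$ and an orientation of $\Gamma_Q$, so
\begin{equation}\label{eq:count1}
\vec N\le\sum_{Q\in\cQ}2^{|\Gamma_Q|}\,.
\end{equation}
Let $\cQ_0$ be the set of $Q\in\cQ$ for which every component of $\Gamma_Q$ has an even number of edges.

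\medskip\noindent\textbf{Step I.} We construct a map $\cQ\to\cQ_0$ that preserves $|\Gamma_Q|$ and is at most $5^n$-to-one.

The components of $\Gamma_Q$ with an odd number of edges are even in number; pair them up. For each pair, repeating Euler circuits gives closed walks $(a_t)$ in the first component and $(c_t)$ in the second, of the same odd length. The values $Q_{a_tc_t}$ lie in $\{0,2\}$, and cannot alternate along a closed walk of odd length. Hence there are edges $ab$ and $cd$ in the two components with $Q_{ac}=Q_{bd}$. Set
\[
Q'_{ab}=Q'_{cd}=Q_{ac}\,,\qquad Q'_{ac}=Q'_{bd}=1\,,
\]
keeping the matrix symmetric. The row sums are unchanged, and in $\Gamma_Q$ the edges $ab,cd$ are replaced by $ac,bd$. A graph with even degrees has no bridge, so the two components merge into one, with an even number of edges. Doing this for every pair produces $Q'\in\cQ_0$.

Label each vertex by its role $a,b,c,d$, or as unused. Each component of $\Gamma_{Q'}$ contains at most one labeled quadruple, so $Q'$ and the labels determine $Q$. There are at most $5^n$ labelings, as required.

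\medskip\noindent\textbf{Step II.} Fix $Q\in\cQ_0$. Discard the isolated vertices of $\Gamma=\Gamma_Q$, and let $2k_i\le2D_i$ be the remaining degrees. Call a red--blue coloring of the edges \emph{balanced} if each vertex $i$ meets $k_i$ edges of each color, and let $b(Q)$ be the number of such colorings. They are in bijection with the ordered pairs of simple graphs of degrees $(D_i)$ whose adjacency matrices sum to $Q$. Hence
\begin{equation}\label{eq:count2}
N^2\ge\sum_{Q\in\cQ_0}b(Q)\,.
\end{equation}

A \emph{transition system} pairs up the edges at each vertex, and so splits $\Gamma$ into closed trails. It is \emph{compatible} with an orientation if each pair has one incoming and one outgoing edge, and with a coloring if each pair has both colors. Every Eulerian orientation, and every balanced coloring, is compatible with exactly $\prod_ik_i!$ systems. Each of the $\prod_i(2k_i-1)!!$ systems is compatible with some Eulerian orientation. The number $E$ of Eulerian orientations therefore satisfies Schrijver's bound~\cite{Sch},
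\[
E\ge\prod_i\binom{2k_i}{k_i}2^{-k_i}\ge2^{|\Gamma|}\prod_i\frac1{2k_i+1}\,.
\]

Suppose $\Gamma$ has $\ell$ components, and let $\tau$ count the systems with a single trail in each component. Each of these is compatible with exactly $2^\ell$ orientations. Since its trails have even length, it is also compatible with exactly $2^\ell$ balanced colorings. By the BEST theorem~\cite{BEST}, a connected Eulerian digraph with out-degrees $k_i$ has at least $\prod_i(k_i-1)!$ Euler circuits, counted up to rotation. Double counting gives
\[
b(Q)\prod_ik_i!\ \ge\ 2^\ell\tau\ \ge\ E\prod_i(k_i-1)!\,.
\]
Thus $b(Q)\ge2^{|\Gamma_Q|}\prod_{i=1}^n[2(D_i+1)^2]^{-1}$. Together with~\eqref{eq:count1}, \eqref{eq:count2} and Step~I, this proves part (a).

\medskip\noindent\textbf{Step III.} The deduction of (b) uses the standard entropy duality (cf.~\cite{BH,Meh1}). For $y>0$ and $p\in[0,1]$,
\begin{equation}\label{eq:legendre}
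\log(1+y)=h(p)+p\log y+\kl\big(p\,\big\|\,\tfrac y{1+y}\big)\,.
\end{equation}
For $x\in(0,\infty)^n$, set $\Psi(x)=\sum_{i<j}\log(1+x_ix_j)-\sum_iD_i\log x_i$. By~\eqref{eq:legendre},
\[
\Psi(x)=\max_{P'}\Big[H(P')+\sum_i\Big(\sum_jp'_{ij}-D_i\Big)\log x_i\Big]\,,
\]
where $P'$ ranges over the compact convex set of all matrices of edge probabilities. The minimax theorem gives $\inf\Psi=H(P)$. Again by~\eqref{eq:legendre},
\[
\Psi(x)-H(P)=\sum_{i<j}\kl(p_{ij}\|p^x_{ij})\,.
\]
So $P^x\to P$ along any minimizing sequence, and $P\in\cB_n$. Each graph with degrees $(D_i)$ has probability $e^{-\Psi(x)}$ under $\pi_{P^x}$, and hence probability $e^{-H(P)}$ under $\pi_P$.

Finally, we use the capacity bound for $0$--$1$ matrices, which goes back to Gurvits~\cite{Gur}. In the form of~\cite[Theorem~2.1]{BLP}, it implies
\[
\vec N\ge\prod_{i=1}^n[e(D_i+1)]^{-2}\ \inf_{x,y\in(0,\infty)^n}\frac{\prod_{i\ne j}(1+x_iy_j)}{\prod_i(x_iy_i)^{D_i}}\,.
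\]
By~\eqref{eq:legendre}, the infimum is at least $e^{2H(P)}$. Part (a) and the inequality of arithmetic and geometric means now give
\[
Ne^{-H(P)}\ge\prod_{i=1}^n\big[\sqrt{10}\,e\,(D_i+1)^2\big]^{-1}\ge[3(\omega+1)]^{-2n}\,,
\]
which completes the proof of (b). \qed

\section{Identification of the limits: Proof of Theorem~\ref{thm:limits}}\label{sec:limits}

We recall two facts from~\cite[Remark~1.3 and \S2, Step~I]{DLZ}. First, if $\rho$ is a compactly supported law on $\RR_+$, then $\rho\boxtimes\ssc$ is the limiting ESD of $\Lambda^{1/2}X\Lambda^{1/2}$. Here $X$ is a normalized GOE matrix, and $\Lambda\ge0$ is a bounded diagonal matrix with $\cL^\Lambda\Rightarrow\rho$. Wigner's moment calculation then gives, with $T$ as in~\eqref{eq:trees},
\begin{equation}\label{eq:freemom}
\int t^{2k}d(\rho\boxtimes\ssc)=\sum_T\prod_{v\in V(T)}\int t^{\deg v}d\rho\,.
\end{equation}
Second, for any law $\rho$ on $\RR_+$ we have $\rho_K\boxtimes\ssc\Rightarrow\rho\boxtimes\ssc$ as $K\to\infty$, where $\rho_K$ is the image of $\rho$ under $t\mapsto t\one_{\{t\le K\}}$.

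Passing to a submatrix does not increase singular values, so $\int(t^2\wedge L)\,d(\rho_K\boxtimes\ssc)$ is nondecreasing in both $K$ and $L$. Exchanging the two suprema and using~\eqref{eq:freemom}, we get for every $\rho$ that
\begin{equation}\label{eq:second}
\int t^2d(\rho\boxtimes\ssc)=\Big(\int t\,d\rho\Big)^2\,.
\end{equation}

\begin{lemma}\label{lem:rankone}
Let $1\ll\omega\ll n$, and let $A$ be the adjacency matrix of a random graph whose law is at most $\omega^{9n}\pi_{P^x}$. If the empirical law of $\hat x_i:=x_i\sqrt{n/\omega}$ converges weakly to a law $\rho$, then $\cL^{\hat A}$ converges to $\rho\boxtimes\ssc$.
\end{lemma}

\begin{proof}
Let $K$ be a continuity point of $\rho$, and put $B=\{i:\hat x_i\le K\}$. Obtain $A_B$ and $P_B$ from $A$ and $P^x$ by setting all entries outside $B\times B$ to zero. Then $P_B\in\cB_n$, its entries sum to at most $K^2n\omega$, and the law of $A_B$ is at most $\omega^{9n}\pi_{P_B}$. By Proposition~\ref{prop:conc}, Lemma~\ref{lem:trace} and~\eqref{eq:lidskii}, we have $W_1(\cL^{\hat A_B},\hat\mu_{P_B})\to0$ in probability.

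Uniformly over distinct $i,j\in B$, we have $s_{ij}/\omega=(1+o(1))\hat x_i\hat x_j/n$. Comparing~\eqref{eq:trees} with~\eqref{eq:freemom} shows that $\hat\mu_{P_B}\Rightarrow\rho_K\boxtimes\ssc$.

Finally, $A-A_B$ has rank at most $2|B^c|$. The distribution functions of the two ESDs thus differ by at most $2\rho((K,\infty))+o(1)$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of part (a)}}]
Put $x_i=D_i/\sqrt M$, so that $\hat x_i=\hat D_i$, and let $\lambda_{ij}=x_ix_j$. Independently, place a Poisson number of edges of mean $\lambda_{ij}$ on each pair $i<j$, and a Poisson number of loops of mean $\lambda_{ii}/2$ at each $i$. Conditioned on having degrees $(D_i)$, this multigraph has the law of $\sfG_n$. Indeed, both laws give a multigraph with multiplicities $a_{ij}$ and $l_i$ loops at $i$ a weight proportional to $1/(\prod_{i<j}a_{ij}!\prod_i2^{l_i}l_i!)$.

The total number of edges is Poisson of mean $M/2$, and given this number the degrees are multinomial. Let $\varrho(k)=k^ke^{-k}/k!$, which is decreasing and at least $1/[e(k+1)]$. The conditioning event has probability
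\[
\frac{\varrho(M/2)}{\varrho(M)}\prod_i\varrho(D_i)\ge[e(\omega+1)]^{-n}\ge\omega^{-9n}\,.
\]

Form a simple graph from $\sfG_n$ by deleting loops, merging parallel edges, and then keeping each edge $ij$ independently with probability
\[
p^x_{ij}/(1-e^{-\lambda_{ij}})\in[1-\lambda_{ij},1]\,.
\]
Applied to the Poisson multigraph, this procedure yields $\pi_{P^x}$. So Lemma~\ref{lem:rankone} applies, with $\rho=\nu$, to the resulting adjacency matrix $A'$.

It remains to compare $A'$ with $A=A_{\sfG_n}$. Let $B=\{i:\hat D_i\le K\}$, so that $\lambda_{ij}\le K^2\omega/n$ on $B\times B$. In the configuration model, for $i\ne j$,
\[
\EE a_{ij}\le C\lambda_{ij}\,,\qquad\EE[a_{ij}(a_{ij}-1)]\le C\lambda_{ij}^2\,,\qquad\EE a_{ii}^2\le C(\lambda_{ii}+\lambda_{ii}^2)\,.
\]
It follows that $\EE(a_{ij}-a'_{ij})^2\le C\lambda_{ij}^2$ for $i\ne j$. Hence $\EE\|A_B-A'_B\|_{\HS}^2=O_K(\omega^2)=o(n\omega)$. Also $|B^c|\le n/K$, so $A-A_B$ and $A'-A'_B$ have rank at most $2n/K$. Applying~\eqref{eq:lidskii} and letting $K\to\infty$ completes the proof.
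\end{proof}

From now on the degrees are graphical, and $P$ is their maximum-entropy matrix. By Proposition~\ref{prop:count}(b), we can fix $x\in(0,\infty)^n$ such that $\max_{i,j}|p^x_{ij}-p_{ij}|\le1/n$ and the law of $\sG_n$ is at most $\omega^{9n}\pi_{P^x}$. Let $\bar p_{ij}=x_ix_j/(1+x_ix_j)$ for all $i,j$, and define
\[
w(U,V)=\sum_{i\in U,\,j\in V}\bar p_{ij}\,,\qquad w(U)=w(U,[n])\,,\qquad\bar M=w([n])\,.
\]
The numbers $\bar D_i:=w(\{i\})$ are ordered in the same way as the $x_i$. They satisfy $|\bar D_i-D_i|\le2$, so $\bar M\sim M$ and $\bar M\le2M$.

\begin{proof}[\textbf{\emph{Proof of part (b)}}]
For $\delta\in(0,1]$, let $U_\delta=\{i:x_i>\delta\}$. Since $\bar M\ge|U_\delta|^2\delta^2/2$,
\begin{equation}\label{eq:U}
|U_\delta|\le2\sqrt M/\delta\,.
\end{equation}
We first show that~\eqref{eq:L} is equivalent to
\begin{equation}\label{eq:L'}
w(U_\delta)=o(M)\qquad\text{for every }\delta\in(0,1]\,.
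\end{equation}
Under~\eqref{eq:L} we have $w(U_\delta)\le\epsilon\sqrt M|U_\delta|+o(M)$ for every $\epsilon>0$, so~\eqref{eq:U} gives~\eqref{eq:L'}.

Conversely, assume~\eqref{eq:L'}. Take $\delta_n\to0$ so slowly that $U=U_{\delta_n}$ has $w(U)=o(M)$, and put $\Sigma=\sum_{j\notin U}x_j$. For $i\notin U$ we have $w(\{i\},U^c)=(1+O(\delta_n^2))x_i\Sigma$. Summing over $i\notin U$ gives $\Sigma^2\sim M$, and then
\begin{equation}\label{eq:xD}
\sum_{i\notin U}|D_i-x_i\sqrt M|=o(M)\,.
\end{equation}
At most $\sqrt M/\epsilon$ degrees exceed $\epsilon\sqrt M$. By~\eqref{eq:xD}, their sum is at most $w(U)+\delta_nM/\epsilon+o(M)=o(M)$, which is~\eqref{eq:L}.

\smallskip\noindent\emph{Sufficiency.} Condition~\eqref{eq:L} gives $M\le\epsilon n\sqrt M+o(M)$ for every $\epsilon>0$, so $\omega=o(n)$. We may therefore take $\delta_n\gg\sqrt{\omega/n}$ above, and then $|U|=o(n)$ by~\eqref{eq:U}. Since $x_i\sqrt M=\omega\hat x_i$, \eqref{eq:xD} shows that the empirical law of the $\hat x_i$ converges to $\nu$. Lemma~\ref{lem:rankone} gives the claim.

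\smallskip\noindent\emph{Necessity.} Suppose that the ESD converges to $\nu\boxtimes\ssc$ but~\eqref{eq:L} fails. Pass to a subsequence along which $\omega/n\to\theta\in[0,1]$ and, for some $\epsilon$, the sum in~\eqref{eq:L} is at least a fixed positive multiple of $M$.

If $\theta>0$, the $\hat D_i$ are bounded. Then $\nu$ has mean one, and $\nu\boxtimes\ssc$ has second moment one. On the other hand, by Cauchy--Schwarz,
\[
\int t^2d\hat\mu_P=\frac1M\sum_{i,j}p_{ij}(1-p_{ij})\le1-\frac\omega n\,.
\]
Theorem~\ref{thm:main} gives $\hat\mu_P\Rightarrow\nu\boxtimes\ssc$, so this contradicts Fatou's lemma.

Now let $\theta=0$. As~\eqref{eq:L'} fails, we may assume that $U=U_\delta$ has $w(U)\ge a\bar M$ for some fixed $\delta,a>0$. By~\eqref{eq:U}, for each $K$ and large $n$, at most $2n/K$ of the $\hat x_i$ exceed $K$. So we may also assume that their empirical law converges to some $\tilde\nu$. Lemma~\ref{lem:rankone} and~\eqref{eq:second} imply that
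\begin{equation}\label{eq:means}
\int t\,d\tilde\nu=\int t\,d\nu\in(0,1]\,.
\end{equation}
We contradict this by means of the identity
\begin{equation}\label{eq:RR}
\bar p_{ij}\bar p_{kl}-\bar p_{ik}\bar p_{jl}=\bar p_{ij}\bar p_{kl}\,\frac{(x_l-x_i)(x_j-x_k)}{(1+x_ix_k)(1+x_jx_l)}\,.
\end{equation}
Fix $\alpha\in(0,1)$, and let $B$ consist of the $\lfloor(1-\alpha)n\rfloor$ vertices with the smallest $x_i$. Then $\max_{i\in B}x_i\to0$, so $U\subset B^c$ for large $n$.

The right-hand side of~\eqref{eq:RR} is nonnegative when $i\in B$, $l\notin B$, $j\in U$ and $k\notin U$. Summing over these indices gives $w(B,U)w(B^c,U^c)\ge w(B,U^c)w(B^c,U)$, which rearranges to
\[
w(B,U)\ge w(B)w(U)/\bar M\ge a\,w(B)\,.
\]
Next, sum~\eqref{eq:RR} over $i,k\in B$ and $j,l\notin B$. The fraction is again nonnegative, and for large $n$ it is at least $\delta^2/16$ when $j,l\in U$. Hence
\begin{align*}
w(B)^2-\bar M\,w(B,B)&=w(B,B^c)^2-w(B,B)\,w(B^c,B^c)\\
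&\ge\frac{\delta^2}{16}w(B,U)^2\ge\frac{\delta^2a^2}{16}w(B)^2\,.
\end{align*}
Since $w(B,B)\sim(\sum_{i\in B}x_i)^2$, dividing by $M^2$ yields
\[
\Big(\frac1n\sum_{i\in B}\hat x_i\Big)^2\le\Big(1-\frac{\delta^2a^2}{16}+o(1)\Big)\Big(\frac1n\sum_{i\in B}\frac{\bar D_i}\omega\Big)^2\,.
\]
As $n\to\infty$, the two averages converge to the integrals over $[0,1-\alpha]$ of the quantile functions of $\tilde\nu$ and $\nu$. Letting $\alpha\to0$ contradicts~\eqref{eq:means}.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of part (c)}}]
Order the vertices so that $x_i$ is nondecreasing, and define $\mathsf p_n(u,v)=\bar p_{\lceil nu\rceil,\lceil nv\rceil}$ on $(0,1]^2$. The bounded monotone functions $\mathsf d_n(u)=\int\mathsf p_n(u,v)dv$ converge in $L^1$ to $\theta$ times the quantile function of $\nu$. We claim that $\mathsf p_n$ converges in $L^1$ as well. Under a strict Erd\H{o}s--Gallai condition the limit is that of Chatterjee, Diaconis and Sly~\cite{CDS}; the following argument needs no such condition.

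Let $\mathsf p,\mathsf p'$ be two kernels of this form, possibly for different $n$, with marginals $\mathsf d,\mathsf d'$. Their log-odds differ by $b(u)+b(v)$ for some step function $b$, so $\mathsf p-\mathsf p'$ has the sign of $b(u)+b(v)$. Choose a measure-preserving map $r$ of $(0,1]$ such that $r(u)\le r(v)$ whenever $|b(u)|<|b(v)|$. Let $\varphi=r$ where $b\ge0$, and $\varphi=-r$ elsewhere.

If $b(u)+b(v)>0$, then $\varphi(u)+\varphi(v)\ge|r(u)-r(v)|$. If $b(u)+b(v)<0$, then $\varphi(u)+\varphi(v)\le-|r(u)-r(v)|$. Therefore
\[
\iint|\mathsf p-\mathsf p'|\,|r(u)-r(v)|\le\iint(\mathsf p-\mathsf p')\big(\varphi(u)+\varphi(v)\big)\le2\|\mathsf d-\mathsf d'\|_1\,.
\]
The set where $|r(u)-r(v)|\le\epsilon$ has measure at most $2\epsilon$, so
\[
\|\mathsf p-\mathsf p'\|_1\le2\epsilon+2\epsilon^{-1}\|\mathsf d-\mathsf d'\|_1\qquad\text{for every }\epsilon>0\,.
\]
Thus $\mathsf p_n$ is Cauchy in $L^1$, and its limit $\mathsf p$ depends only on $(\theta,\nu)$.

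The laws $\hat\mu_P$ are symmetric with uniformly bounded supports. By~\eqref{eq:trees}, their $2k$-th moments converge to
\begin{equation}\label{eq:dense}
\theta^{-k}\sum_T\int_{[0,1]^{V(T)}}\prod_{ab\in E(T)}\mathsf p(u_a,u_b)\big(1-\mathsf p(u_a,u_b)\big)\,du\,.
\end{equation}
Hence $\hat\mu_P$ converges weakly, and by Theorem~\ref{thm:main}(b) the ESD has the same limit.
\end{proof}

\end{document}
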